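\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Exchange matrices by a telescoping sum]
{Exchange matrices of chains of $i$-boxes by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara--Kim--Oh--Park attached a monoidal seed to each chain of $i$-boxes
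$\fC$ and asked for its exchange matrix. In 2024, Contu answered with the
formula $B(\fC)=P(\fC)^{-1}BP(\fC)^{-\T}$, which he proved using cluster
categories. We prove this formula by an elementary induction on box moves. The
main computation is a telescoping sum of columns of the initial matrix $B$.
Together with the induction hypothesis, it gives the column at which the next
mutation takes place.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are generated by
variables which arise from an initial seed by repeated mutation. Hernandez and
Leclerc \cite{HL10,HL16} found such algebras among the Grothendieck rings of
categories of modules over quantum loop algebras, with Kirillov--Reshetikhin
modules as cluster variables and $T$-systems as exchange relations.
Kashiwara--Kim--Oh--Park \cite{KKOP} extended this to a family of categories
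indexed by intervals $[a,b]$. In each of them, they constructed a seed for every
\emph{chain of $i$-boxes} $\fC$ of range $[a,b]$. They wrote down the exchange
matrix $B$ of one initial chain and asked for a description of the other
matrices $B(\fC)$.

The first answer is due to Contu \cite[\S 6]{Con}. For a finite interval, he
proved that
\begin{equation}\label{eq_main}
B(\fC)=P(\fC)^{-1}\,B\,P(\fC)^{-\T},
\end{equation}
where $P(\fC)$ is an explicit matrix with entries $0,\pm1$. His proof realizes
the seeds as cluster-tilting objects and applies Palu's mutation rule
\cite{Palu}. He also observed that one can use tropical duality \cite{NZ}
instead. That approach needs the sign-coherence of $c$-vectors and the
$g$-vectors of the cluster variables involved, for which see \cite[\S 4]{HL16}
and \cite[\S 8]{Qin}.

Later, Kashiwara--Kim \cite{KK} found the individual entries of $B(\fC)$ by a
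case analysis. Contu--Qin--Wei \cite{CQW} identified $B(\fC)$ with the matrix
of a signed word \cite{BFZ}. Their proof is a short induction on box moves, which
relies on the result of Shen--Weng \cite[Prop.~3.7]{SW} that flips of signed
words give mutations. It does not treat the factorization \eqref{eq_main}.
Liu--Lu--Mi \cite{LLM} derived from the theory of Poisson CGL extensions a
change-of-basis formula of the same shape, as well as a product formula for the
matrices of signed words, noting that the latter can also be verified directly.
Combined with \cite{CQW}, their work gives another approach to the non-frozen
columns of \eqref{eq_main}.

We show here that \eqref{eq_main} can be proved without any prior description of
$B(\fC)$, because the formula is strong enough to serve as its own induction
hypothesis. Suppose that $PB(\fC)P^\T=B$, and that the next box move mutates at
the vertex $v$. There is an evident vector $u$ with $P^\T u=\pm e_v$, and so
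\[
PB(\fC)e_v=\pm Bu .
\]
The sum $Bu$ telescopes, and we can read the column $v$ of $B(\fC)$ from the
result. This column shows that the box move multiplies $P$ by the elementary
matrix which performs the mutation, and the induction is complete.

The argument covers the whole square matrix, including the entries between
frozen vertices. It quotes no result on cluster categories, signed words,
$g$-vectors or Poisson algebras. We use representation theory only to recognize
the modules of the mutated seed, and for this we take from \cite{KKOP} just the
initial seed and the $T$-system.

The ingredients have precedents. Induction on box moves is used in
\cite{KKOP,Con,CQW}, and the matrix form of mutation comes from \cite{BFZ}. Our
formula for a column of $B$ is the additive form of the identity
$\widehat y=A^{-1}$ of \cite[\S 4]{HL16}. Its telescoped version appears,
written multiplicatively, in a computation of $F$-polynomials by Bi
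\cite[proof of Lem.~3.2]{Bi}. Our contribution is the use of this sum to close
the induction.

The paper is organized as follows:
\begin{itemize}
\item in Section \ref{sec_boxes}, we describe chains of $i$-boxes and box moves;
\item in Section \ref{sec_seeds}, we recall monoidal seeds and the definition of
$B(\fC)$;
\item in Section \ref{sec_proof}, we prove \eqref{eq_main} and give an example.
\end{itemize}

\section{Combinatorics of $i$-boxes}\label{sec_boxes}

In this section, we recall the notions of \cite[\S\S 4--5]{KKOP}, describing a
chain by its envelopes as in \cite[\S 2]{KK}.

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra and
$\mathcal Q$ a $Q$-datum for $\mathfrak g$ \cite{FO}. Let $I$ be the vertex set
of the simply-laced Dynkin diagram underlying $\mathcal Q$, with adjacency
relation $\sim$. Fix any reduced expression
$\underline w_0=s_{\imath_1}\cdots s_{\imath_{l_0}}$ of the longest element of
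its Weyl group. Extend it to a sequence $(\imath_s)_{s\in\Z}$ by
$\imath_{s+l_0}=\imath_s^*$, where $w_0(\alpha_\imath)=-\alpha_{\imath^*}$.

We call $\imath_s$ the \emph{index} of $s$. We write $s^+$ and $s^-$ for the next
and the previous integer of index $\imath_s$, and $s(\jmath)^+$ for the least
$t\ge s$ of index $\jmath$. Intervals are intervals of integers, and
$[x,y]=\emptyset$ if $x>y$. We fix a finite interval $[a,b]$ with $l\geq1$
elements.

\subsection{Chains of $i$-boxes}
An \emph{$i$-box} of index $\imath$ is a non-empty interval $[x,y]$ with
$\imath_x=\imath_y=\imath$. Its \emph{$i$-cardinality} is the number of its
elements of index $\imath$. For a finite interval $J$, let $J^\jmath$ be the
largest $i$-box of index $\jmath$ in $J$, or $\emptyset$ if there is none.

\begin{de}
A \emph{chain of $i$-boxes} $\fC$ of range $[a,b]$ is given by intervals
\[
\emptyset=J_0\subset J_1\subset\dots\subset J_l=[a,b],
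\qquad J_k=J_{k-1}\sqcup\{z_k\}.
\]
Its $i$-boxes are $\fc_k=J_k^{\imath_{z_k}}$ for $1\le k\le l$. The
\emph{initial chain} $\fC_-$ is the one with $J_k=[b-k+1,b]$.
\end{de}

Thus the $i$-boxes of $\fC$ of index $\jmath$ are the non-empty terms of
\begin{equation}\label{eq_nested}
J_0^\jmath\subseteq J_1^\jmath\subseteq\dots\subseteq J_l^\jmath ,
\end{equation}
and there is exactly one of each possible $i$-cardinality. As in \cite{Con}, we
use this to label all chains in the same way. For $s\in[a,b]$, we let $\fc(s)$ be
the $i$-box of $\fC$ with the same index and $i$-cardinality as
$[s,b]^{\imath_s}$. The label $s$ and the $i$-box $\fc(s)$ are \emph{frozen} if
$s^-<a$, that is, if $\fc(s)$ is the last term of \eqref{eq_nested}.

\subsection{Box moves}
Let $1\le k<l$, and suppose that $z_k$ and $z_{k+1}$ are the two ends of
$J_{k+1}=[x,y]$. Then $J_{k-1}=[x+1,y-1]$, and $J_k$ is $[x+1,y]$ or $[x,y-1]$.
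The \emph{box move} at $k$ replaces $J_k$ with the other of these two intervals.

\begin{lem}\label{lem_moves}\mbox{}
\begin{itemize}
\item[(a)] If $\imath_x\ne\imath_y$, the box move changes none of the $\fc(s)$.
If $\imath_x=\imath_y$, it changes exactly one of them, say $\fc(v)$, from
$[x^+,y]$ to $[x,y^-]$ or conversely, and $v$ is not frozen.
\item[(b)] Every chain of range $[a,b]$ is obtained from $\fC_-$ by box moves.
\end{itemize}
\end{lem}

\begin{proof}
(a) If at most one of $x,y$ has index $\jmath$, then $J_k^\jmath$ equals
$J_{k-1}^\jmath$ or $J_{k+1}^\jmath$, both before and after the move. So the set
of terms of \eqref{eq_nested} is unchanged. If both have index $\jmath$, then
$J_k^\jmath$ switches between $[x^+,y]$ and $[x,y^-]$. These have the same
$i$-cardinality and are strictly contained in $J_{k+1}^\jmath=[x,y]$.

(b) If $\fC\neq\fC_-$, take the least $k\ge1$ with $z_{k+1}=\max J_{k+1}$. Then
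$z_k=\min J_{k+1}$, and the box move at $k$ shifts $J_k$ to the right. This can be
repeated only finitely many times, so we reach $\fC_-$. Box moves are reversible.
\end{proof}

When $\imath_x=\imath_y$, we call the box move an \emph{exchange at $v$}.

\section{Monoidal categorification}\label{sec_seeds}

\subsection{Reminder on mutation and monoidal seeds}
Write $[n]_+=\max(n,0)$, and let $(e_s)$ be the standard basis of $\Z^{[a,b]}$.
Let $D=(d_{st})$ be a skew-symmetric integer matrix indexed by $[a,b]$. Its
\emph{mutation} $\mu_v(D)$ has entries $-d_{st}$ if $v\in\{s,t\}$, and
$d_{st}+[d_{sv}]_+[d_{vt}]_+-[-d_{sv}]_+[-d_{vt}]_+$ otherwise.

\begin{lem}[{\cite[\S 3]{BFZ}}]\label{lem_E}
Let $\eps=\pm1$. Define a matrix $E$ by $Ee_t=e_t$ for $t\ne v$ and
$Ee_v=-e_v+\sum_s[-\eps d_{sv}]_+e_s$. Then $E^2=1$ and $\mu_v(D)=EDE^\T$.
\end{lem}

\begin{proof}
Since $d_{vv}=0$, we have $E^2=1$, and the row and column $v$ of $EDE^\T$ are
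those of $-D$. Its other entries are
$d_{st}+[-\eps d_{sv}]_+d_{vt}+d_{sv}[\eps d_{vt}]_+$. Now substitute
$n=[n]_+-[-n]_+$ for the factors $d_{vt}$ and $d_{sv}$.
\end{proof}

We work with finite-dimensional modules of type $1$ over the quantum loop algebra
of $\mathfrak g$. Their Grothendieck ring is a commutative integral domain
\cite{FR}, and the classes of the simple modules form a basis of it.

A \emph{monoidal seed} consists of a matrix $D$ as above and modules
$(M_s)_{s\in[a,b]}$ such that all the $M_s\otimes M_t$ are simple. To
\emph{mutate} it at a non-frozen $v$ is to pass to a monoidal seed with matrix
$\mu_v(D)$, in which $M_v$ is replaced with a simple module $M'_v$ fitting into an
exact sequence
\begin{equation}\label{eq_exchange}
0\to\bigotimes_s M_s^{\otimes[d_{sv}]_+}\to M_v\otimes M_v'\to
\bigotimes_s M_s^{\otimes[-d_{sv}]_+}\to0 .
\end{equation}
The seed is \emph{completely admissible} if every finite sequence of mutations
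can be performed on it.

\subsection{Seeds associated to chains of $i$-boxes}
Consider the quiver with vertex set $\Z$ and arrows
\[
s\to s^-,\qquad\qquad s\to t\quad\text{if }\ \imath_s\sim\imath_t\ \text{ and }\
s^-<t^-<s<t .
\]
Let $B=B^{[a,b]}(\underline w_0)$ be the matrix indexed by $[a,b]$ whose entry
$b_{st}$ is the number of arrows $s\to t$ minus the number of arrows $t\to s$.

To each $i$-box $\fc$, the PBW-pair $(\mathcal D_{\mathcal Q},\underline w_0)$
associates a simple module $M(\fc)$, the \emph{affine determinantial module}
\cite[Def.~4.14]{KKOP}. We let $M(\emptyset)$ be the trivial module and put
$M(\fC)=(M(\fc(s)))_{s\in[a,b]}$. We need only the following two facts about
these modules.

\begin{teo}[{\cite[Thm.~8.1, Prop.~8.11, Thm.~4.25]{KKOP}}]\label{teo_input}\mbox{}
\begin{itemize}
\item[(a)] The pair $(M(\fC_-),B)$ is a completely admissible monoidal seed. It
is an initial seed for the cluster algebra structure on the Grothendieck ring of
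$\mathscr C_{\mathfrak g}^{[a,b],\mathcal D_{\mathcal Q},\underline w_0}$.
\item[(b)] \emph{($T$-system)} For each $i$-box $[x,y]$ of index $\imath$ with
$x<y$, there is an exact sequence
\[
0\to\bigotimes_{\jmath\sim\imath}M([x,y]^\jmath)\to M[x^+,y]\otimes M[x,y^-]\to
M[x,y]\otimes M[x^+,y^-]\to0 .
\]
\end{itemize}
\end{teo}

\begin{de}\label{de_B}
Choose a sequence of box moves from $\fC_-$ to $\fC$. The matrix $B(\fC)$ is
obtained from $B$ by applying $\mu_v$, in order, for each exchange at $v$ in this
sequence.
\end{de}

This is the construction of \cite{KKOP}, cf.~\cite[Rem.~2.11]{CQW}, where only
the non-frozen columns are kept. The square matrix of \cite{Con} is the one given
by a particular sequence of moves. We do not assume that $B(\fC)$ is independent
of the sequence, nor that these mutations produce the modules $M(\fC)$. Both
facts will come out of the proof.

\section{A change of basis}\label{sec_proof}

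\subsection{Vectors associated to $i$-boxes}
We set $e_t=0$ for $t>b$. For an $i$-box $[x,y]\subseteq[a,b]$, put
\[
p[x,y]=e_x-e_{y^+},\qquad\text{and put}\quad p(\emptyset)=0 .
\]
If $[x,y]$ has index $\imath$ and $x<y$, then
\begin{equation}\label{eq_p}
p[x^+,y^-]=e_{x^+}-e_y,\qquad
p([x,y]^\jmath)=e_{x(\jmath)^+}-e_{y(\jmath)^+}\quad(\jmath\ne\imath),
\end{equation}
even when the interval on the left is empty. In particular,
\begin{equation}\label{eq_add}
p[x^+,y]+p[x,y^-]=p[x,y]+p[x^+,y^-] .
\end{equation}

\begin{de}
Let $P(\fC)$ be the square matrix whose column $s$ is $p(\fc(s))$.
\end{de}

Notice that $P(\fC_-)$ is the identity. To compare with \cite{Con}, write
$n_\jmath$ for the $n$-th element of index $\jmath$ in $[a,b]$, counted from the
right. Let $[x,y]$ have index $\jmath$ and $i$-cardinality $k$, and let $m$ be the
number of elements of index $\jmath$ in $[y+1,b]$. Then
$p[x,y]=e_{(k+m)_\jmath}-e_{m_\jmath}$, with no second term if $m=0$. So $P(\fC)$
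is exactly Contu's matrix.

For $s\in[a,b]$, let $u_s$ be the sum of the $e_t$ with $a\le t\le s$ and
$\imath_t=\imath_s$.

\begin{lem}\label{lem_key}\mbox{}
\begin{itemize}
\item[(a)] For an $i$-box $\fc\subseteq[a,b]$, we have $u_s^\T p(\fc)=1$ if $\fc$
has index $\imath_s$ and contains $s$. Otherwise $u_s^\T p(\fc)=0$.
\item[(b)] For an $i$-box $[x,y]\subseteq[a,b]$ of index $\imath$ with $x<y$, we
have
\[
B(u_y-u_x)=\sum_{\jmath\sim\imath}p([x,y]^\jmath)-p[x,y]-p[x^+,y^-].
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate from the definitions. For (b), let $s\in[a,b]$ have index
$\imath$ and suppose that $r=s^-\ge a$. The arrows between $s$ and vertices of
index $\imath$ are $s^+\to s\to r$. Let $\jmath\sim\imath$. If $\jmath$ occurs
between $r$ and $s$, the arrows between $s$ and vertices of index $\jmath$ are
$r(\jmath)^+\to s\to s(\jmath)^+$. If it does not, there are no such arrows, and
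$r(\jmath)^+=s(\jmath)^+$. Hence
\[
Be_s=e_{s^+}-e_{r}+\sum_{\jmath\sim\imath}
\bigl(e_{r(\jmath)^+}-e_{s(\jmath)^+}\bigr).
\]
Summing over all $s$ of index $\imath$ with $x<s\le y$, we get
\[
B(u_y-u_x)=e_{y^+}+e_y-e_{x^+}-e_x+\sum_{\jmath\sim\imath}
\bigl(e_{x(\jmath)^+}-e_{y(\jmath)^+}\bigr).
\]
By \eqref{eq_p}, this is the claim.
\end{proof}

\subsection{The formula for the exchange matrix}

\begin{teo}[Contu's formula]\label{teo_main}
Let $\fC$ be a chain of $i$-boxes of range $[a,b]$, and choose any sequence of box
moves from $\fC_-$ to $\fC$.
\begin{itemize}
\item[(i)] The matrix $P(\fC)$ is invertible over $\Z$, and
\[
B(\fC)=P(\fC)^{-1}\,B^{[a,b]}(\underline w_0)\,P(\fC)^{-\T}.
\]
\item[(ii)] The corresponding mutations take the monoidal seed $(M(\fC_-),B)$ to
$(M(\fC),B(\fC))$.
\end{itemize}
\end{teo}

\begin{proof}
We use induction on the number of moves. Both claims are clear for the empty
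sequence, and a move which is not an exchange affects neither of them. Assume
that they hold for $\fC$. Write $P=P(\fC)$ and $D=(d_{st})=B(\fC)$, so that
$PDP^\T=B$. Let $\fC'$ be obtained from $\fC$ by an exchange at $v$, with
$J_{k+1}=[x,y]$ of index $\imath$. Put $\eps=1$ if $\fc(v)=[x^+,y]$, and
$\eps=-1$ if $\fc(v)=[x,y^-]$.

By \eqref{eq_nested}, every $i$-box of $\fC$ of index $\imath$ other than $\fc(v)$
contains both or neither of $x$ and $y$. Thus Lemma \ref{lem_key}(a) gives
$P^\T(u_y-u_x)=\eps e_v$. By the induction hypothesis and Lemma
\ref{lem_key}(b),
\[
\eps PDe_v=B(u_y-u_x)=\sum_{\jmath\sim\imath}p([x,y]^\jmath)-p[x,y]-p[x^+,y^-].
\]
The intervals on the right are $J_{k+1}^\jmath$, $J_{k+1}^\imath$ and
$J_{k-1}^\imath$, so the non-empty ones are distinct $i$-boxes of $\fC$. Since the
columns of $P$ are linearly independent, we obtain
\begin{equation}\label{eq_column}
\eps d_{sv}=\begin{cases}
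\phantom{-}1&\text{if $\fc(s)=[x,y]^\jmath$ for some $\jmath\sim\imath$},\\
-1&\text{if $\fc(s)=[x,y]$ or $\fc(s)=[x^+,y^-]$},\\
\phantom{-}0&\text{otherwise}.
\end{cases}
\end{equation}
Let $E$ be the matrix of Lemma \ref{lem_E} for $D$, $v$ and $\eps$. By
\eqref{eq_column},
\[
PEe_v=-p(\fc(v))+p[x,y]+p[x^+,y^-],
\]
and by \eqref{eq_add} this is the column $v$ of $P(\fC')$. The other columns do
not change, so $P(\fC')=PE$. This matrix is invertible over $\Z$, and
\[
P(\fC')\,\mu_v(D)\,P(\fC')^\T=PE\,(EDE^\T)\,E^\T P^\T=PDP^\T=B .
\]
This proves (i) for $\fC'$.

By Theorem \ref{teo_input}(a) and the induction hypothesis, the seed
$(M(\fC),D)$ can be mutated at $v$. By \eqref{eq_exchange} and \eqref{eq_column},
the new simple module $M_v'$ satisfies
\[
[M(\fc(v))]\,[M'_v]=[M[x,y]]\,[M[x^+,y^-]]
+\prod_{\jmath\sim\imath}[M([x,y]^\jmath)]
\]
in the Grothendieck ring. By the $T$-system, the module of the new $i$-box of
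$\fC'$ satisfies the same equation. As the ring is a domain, these two simple
modules have the same class and are isomorphic. This proves (ii) for $\fC'$.
\end{proof}

\begin{rem}
Part (i) shows that $B(\fC)$ does not depend on the sequence of moves. Part (ii),
which is due to \cite{KKOP}, says that $(M(\fC),B(\fC))$ is a seed of the cluster
algebra of Theorem \ref{teo_input}(a). In a cluster algebra of geometric type, a
seed is determined by its cluster \cite{GSV}. So one could equally define the
non-frozen columns of $B(\fC)$ as those of the seed with modules $M(\fC)$.
\end{rem}

\begin{rem}
The proof of (i) applies to any finite simple graph and any sequence in which each
vertex occurs arbitrarily far in both directions. The proof of (ii) applies to
any PBW-pair whose initial seed is completely admissible.
\end{rem}

\subsection{The entries, and an example}
Lemma \ref{lem_key} also lets us carry out the multiplication in \eqref{eq_main}.
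For other descriptions of the resulting entries, see \cite{KK,CQW,LLM}. Let
$(\mathsf c_{\imath\jmath})$ be the Cartan matrix of $I$. If $\fc_k$ is not
frozen, let $k[1]$ be the least $n>k$ such that $\fc_n$ has the same index as
$\fc_k$, and put
\[
h_k(s)=\tfrac12\bigl(\sgn(s-z_k)-\sgn(s-z_{k[1]})\bigr).
\]

\begin{cor}\label{cor_entries}
Let $\fc_k$ be non-frozen of index $\imath$, and let $\fc_m$ have index $\jmath$.
The entry of $B(\fC)$ in the row of $\fc_m$ and the column of $\fc_k$ is
\[
\mathsf c_{\imath\jmath}\bigl(h_k(z_m)-h_k(z_{m[1]})\bigr),
\]
where the second term is omitted if $\fc_m$ is frozen.
\end{cor}

\begin{proof}
Put $\rho_m=u_{z_m}-u_{z_{m[1]}}$, with the same convention. An $i$-box $\fc_n$ of
index $\jmath$ contains $z_m$ if and only if $n\ge m$. So
$\rho_m^\T p(\fc_n)=\delta_{mn}$ by Lemma \ref{lem_key}(a). The $\rho_m^\T$ are
therefore the rows of $P(\fC)^{-1}$, and the entry is $\rho_m^\T B\rho_k$. For
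$x<y$ of index $\imath$, the two parts of Lemma \ref{lem_key} give
\[
u_s^\T B(u_y-u_x)=\tfrac12\,\mathsf c_{\imath\,\imath_s}
\bigl(\sgn(s-y)-\sgn(s-x)\bigr).
\]
Both sides are antisymmetric in $x$ and $y$, so
$u_s^\T B\rho_k=\mathsf c_{\imath\,\imath_s}h_k(s)$.
\end{proof}

\begin{rem}
For a chain of infinite range, $B(\fC)$ is defined as the limit of the matrices of
its finite initial subchains. Since $h_k$ vanishes outside $J_{k[1]}$, the entry
in Corollary \ref{cor_entries} does not change when the chain is prolonged. Hence
the limit exists and is given by the same expression.
\end{rem}

\begin{ex}
In type $A_2$, take $\underline w_0=s_1s_2s_1$, so that $\imath_s=1$ for odd $s$
and $\imath_s=2$ for even $s$. Let $[a,b]=[1,5]$. The initial quiver has the
arrows $s\to s+1$ and $s+2\to s$. Let $\fC$ be the chain with
$(z_1,\dots,z_5)=(2,3,1,4,5)$. Its $i$-boxes $\fc(1),\dots,\fc(5)$ are
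\[
[1,5],\quad[2,4],\quad[1,3],\quad[2,2],\quad[3,3],
\]
and Theorem \ref{teo_main} gives
\[
P(\fC)=\begin{pmatrix}
1&0&1&0&0\\
0&1&0&1&0\\
0&0&0&0&1\\
0&0&0&-1&0\\
0&0&-1&0&-1
\end{pmatrix},\qquad
B(\fC)=\begin{pmatrix}
0&0&1&0&0\\
0&0&-1&1&0\\
-1&1&0&0&-1\\
0&-1&0&0&1\\
0&0&1&-1&0
\end{pmatrix}.
\]
This agrees with $\mu_4\mu_3\mu_5(B)$. The box move at $2$ is an exchange at
$v=5$, replacing $[3,3]$ with $[1,1]$. Here $u_3-u_1=e_3$ and
\[
Be_3=-e_1+e_2-e_4+e_5=p[2,2]-p[1,3],
\]
from which we read the last column of $B(\fC)$, as in \eqref{eq_column}.
\end{ex}

\begin{thebibliography}{KKOP}

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster
algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126}
(2005), 1--52.

\bibitem[Bi]{Bi} Y.~Bi, \emph{Generalized minors, $F$-polynomials and
$q$-characters of Kirillov--Reshetikhin modules}, arXiv:2612.26077.

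\bibitem[Con]{Con} A.~Contu, \emph{Solution of a problem in monoidal
categorification by additive categorification}, arXiv:2404.18830.

\bibitem[CQW]{CQW} A.~Contu, F.~Qin and Q.~Wei, \emph{From $i$-boxes to signed
words}, Pacific J. Math. \textbf{342} (2026), 63--78; arXiv:2507.06182.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I:
Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of
representations of quantum affine algebras and deformations of
$\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, \emph{Q-data and representation theory
of untwisted quantum affine algebras}, Comm. Math. Phys. \textbf{384} (2021),
1351--1407.

\bibitem[GSV]{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{On the
properties of the exchange graph of a cluster algebra}, Math. Res. Lett.
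\textbf{15} (2008), 321--330.

\bibitem[HL1]{HL10} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and
quantum affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem[HL2]{HL16} D.~Hernandez and B.~Leclerc, \emph{A cluster algebra approach
to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc.
\textbf{18} (2016), 1113--1159.

\bibitem[KK]{KK} M.~Kashiwara and M.~Kim, \emph{Exchange matrices of I-boxes},
arXiv:2409.14359.

\bibitem[KKOP]{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal
categorification and quantum affine algebras II}, Invent. Math. \textbf{236}
(2024), 837--924.

\bibitem[LLM]{LLM} Z.~Liu, J.-H.~Lu and Y.~Mi, \emph{Mutation matrices from
Poisson CGL extensions}, arXiv:2607.07028.

\bibitem[NZ]{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in
cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

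\bibitem[Pal]{Palu} Y.~Palu, \emph{Grothendieck group and generalized mutation
rule for 2-Calabi--Yau triangulated categories}, J. Pure Appl. Algebra
\textbf{213} (2009), 1438--1449.

\bibitem[Qin]{Qin} F.~Qin, \emph{Analogs of the dual canonical bases for cluster
algebras from Lie theory}, arXiv:2407.02480.

\bibitem[SW]{SW} L.~Shen and D.~Weng, \emph{Cluster structures on double
Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021), e66.

\end{thebibliography}

\end{document}
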